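\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\zZ}[1]{\Z/#1\Z}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\CM}{{\operatorname{CM}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
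\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Sporadic torsion in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is a sporadic torsion group in degree $d$ if it is the torsion subgroup of at least one, but only finitely many, elliptic curves over number fields of degree $d$. For $d\le 6$ such groups are a small minority. We show that for infinitely many $d$ almost all torsion groups are sporadic. More precisely, the number of non-sporadic groups has order $\sqrt d$, while the upper growth exponent of the number of CM torsion groups equals that of the multiplicities of Euler's function, which is at least $0.7039$.

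We also prove a Manin--Mumford theorem for the symmetric powers of every congruence modular curve. For levels prime to $6$, a divisor of torsion class is either cuspidal or contains more than $\mu/2424$ non-cuspidal points, counted with multiplicity, where $\mu$ is the index. This is optimal up to the constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $E$ be an elliptic curve over a number field $K$. Its torsion subgroup $E(K)_\tors$ is finite, and is isomorphic to $\zZ{M}\oplus\zZ{N}$ for some $M\mid N$. We write $\Phi(d)$ for the set of groups obtained as $K$ runs over the fields of degree $d$ and $E$ over the elliptic curves over $K$.

\begin{theorem}[Merel \cite{Merel}]\label{thm:merel}
The set $\Phi(d)$ is finite for every $d$.
\end{theorem}

Let $\Phi^\infty(d)\subseteq\Phi(d)$ consist of the groups realized by infinitely many $j$-invariants. The remaining members of $\Phi(d)$ are called \defi{sporadic}. Najman \cite{Najman21} found the first one, namely $\zZ{21}$ in degree $3$. The classification is available in the following degrees.

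\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{|c||c|c|l|}
\hline
$d$ & $\#\Phi(d)$ & Sporadic groups & Classification completed by\\
\hline\hline
1 & 15 & 0 & Mazur \cite{Mazur}\\
2 & 26 & 0 & Kenku--Momose \cite{KM}, Kamienny \cite{Kamienny}\\
3 & 26 & 1 & Derickx, Etropolski, van Hoeij, Morrow, Zureick-Brown \cite{DEHMZ}\\
4 & 38 & 0 & Derickx--Najman \cite{DN}\\
5 & 35 & 3 & Najman \cite{Najman5}\\
6 & 48 & 4 & Najman \cite{Najman6}\\
\hline
\end{tabular}
\end{center}

These results raise two questions about large $d$. First, do the sporadic groups remain a small minority? Second, it is shown in \cite{DEHMZ} that the sporadic cubic point on $X_1(21)$ gives a torsion point of $J_1(21)$. How small can the degree of a non-cuspidal point with torsion class be?

\subsection{Statement of main results}
Complex multiplication is known to produce sporadic points on $X_1(N)$ for all large $N$; see Clark--Genao--Pollack--Saia \cite{CGPS}. Let $\Phi_\CM(d)\subseteq\Phi(d)$ be the set of groups realized by CM curves. The statistics of these groups were studied by Bourdon--Clark--Pollack \cite{BCP} and by Bourdon--Pollack \cite{BP}, who proved that $\#\Phi_\CM(d)=d^{o(1)}$ for odd $d$. The link between CM torsion and popular values of Euler's function comes from this line of work, and a lower bound by some positive power of $d$ along a sequence of even $d$ should be regarded as known. To compare with $\Phi^\infty(d)$ one needs an exponent above $1/2$. We identify the exponent exactly. Put
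\[
A(m):=\#\{N:\varphi(N)=m\},\qquad \alpha:=\limsup_{m\to\infty}\frac{\log \max(1,A(m))}{\log m}.
\]
Erd\H{o}s \cite{Erdos} proved that $\alpha>0$ and conjectured that $\alpha=1$. Baker and Harman \cite{BH} proved that $\alpha\ge 0.7039$, and a preprint of Lichtman \cite{Lichtman} gives $0.7156$.

\begin{thmx}\label{thm:count}
The following hold.
\begin{enumerate}
\item There are constants $c,C>0$ such that $c\sqrt d\le\#\Phi^\infty(d)\le C\sqrt d$ for all $d$.
\item We have
\[
\limsup_{d\to\infty}\frac{\log\#\Phi_\CM(d)}{\log d}=\alpha .
\]
\item For infinitely many $d$ there are more than $d^{7/10}$ sporadic torsion groups in degree $d$. For these $d$, the proportion of $\Phi(d)$ which is not sporadic is $O(d^{-1/5})$.
\end{enumerate}
\end{thmx}

We turn to the second question. Coleman, Kaskel and Ribet \cite{CKR} conjectured that, for a prime $p\geq 23$, the only points of $X_0(p)$ which are torsion in $J_0(p)$ are cusps and hyperelliptic branch points. Baker \cite{Baker} and Tamagawa \cite{Tamagawa} proved this. For divisors of higher degree which are defined over $\Q$, an argument of Derickx \cite[Proposition 4.3]{DN} combines a Hecke operator with a gonality bound; see also \cite{DS}. Our second theorem makes no assumption on the field of definition or on the congruence subgroup. For a divisor $D=\sum m_y\,y$ on a modular curve, put
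\[
\|D\|:=\sum_{y\text{ not a cusp}}|m_y| .
\]

\begin{thmx}\label{thm:gap}
Let $\Gamma$ be a congruence subgroup of level $N$ whose image in $\PSL_2(\Z)$ has index $\mu$, and let $\ell\ne\ell'$ be primes not dividing $N$. Let $D$ be a divisor of degree $0$ on $X_\Gamma(\C)$ whose class is torsion. Then either $D$ is supported on the cusps, or
\[
\|D\|>\frac{\mu}{202(\ell+1)(\ell'+1)} .
\]
\end{thmx}

If $\gcd(N,6)=1$ the bound is $\mu/2424$, and in general it is $\gg\mu/(\log 2N)^2$. The divisor of $j$ has $\|D\|=\mu$, so the order of magnitude cannot be improved for levels prime to $6$.

\begin{remark}[What is not proved]
The central problem in large degree is to show that $\#E(K)_\tors\ll d\log\log d$, as asked by Hindry and Silverman \cite{HS}. This paper falls short of that goal, and proves no new upper bound for $\#E(K)_\tors$. All the sporadic groups that we construct come from CM curves.
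\end{remark}

\subsection{Strategy}
If every prime factor of $N$ splits in an imaginary quadratic field of class number $h$, then some CM curve has a point of order $N$ in degree $2h\varphi(N)$. For Theorem \ref{thm:count}(2) we must find such a field, with $h$ small, for most solutions of $\varphi(N)=m$. These solutions form a thin set about which little is known. The large sieve shows that every failure is caused by one of a few exceptional moduli. If many solutions were divisible by one of them, then dividing by it would give a totient value more popular than the definition of $\alpha$ allows.

For Theorem \ref{thm:gap}, we lift the Eichler--Shimura relations at $\ell$ and $\ell'$ to characteristic $0$ by choosing Frobenius elements in $\Gal(\Qbar/\Q)$. The product of the two resulting operators kills every torsion point of the Jacobian. On the other hand, it is injective on non-cuspidal divisors. It therefore turns $D$ into the divisor of a non-constant function of small degree.

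\subsection{Outline of paper}
Section \ref{sec:background} states the results that we use. We count the non-sporadic groups in Section \ref{sec:infinite} and the CM groups in Section \ref{sec:CM}. Section \ref{sec:gap} contains the proof of Theorem \ref{thm:gap} and two consequences.

\subsection{Conventions}
We write $\tau(n)$ and $\omega(n)$ for the number of divisors and of prime factors of $n$. We use freely that $\tau(n)$, $2^{\omega(n)}$ and $n/\varphi(n)$ are $n^{o(1)}$. For $N\ge5$, the curve $Y_1(N)/\Q$ is the fine moduli space of pairs $(E,P)$ with $P$ of order $N$. Its compactification is $X_1(N)$, with Jacobian $J_1(N)$. The gonality $\gon X$ is taken over $\C$.

\section{Background}
\label{sec:background}

\subsection{Gonality}
We need one lower bound and one upper bound.

\begin{theorem}[Abramovich \cite{Abramovich}, Kim--Sarnak \cite{Kim}]\label{thm:abramovich}
If $\Gamma$ is a congruence subgroup of index $\mu$ in $\PSL_2(\Z)$, then $\gon X_\Gamma\ge 325\mu/2^{15}>\mu/101$.
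\end{theorem}

\begin{theorem}[Frey \cite{Frey}]\label{thm:frey}
Let $X$ be a smooth projective geometrically connected curve over a number field $F$ with $X(F)\neq\emptyset$. If $X$ has infinitely many points of degree at most $e$ over $F$, then $\gon X\le 2e$.
\end{theorem}

For $M\mid N$, the curve $X_1(M,N)$ classifies elliptic curves with an embedding of $\zZ M\oplus\zZ N$. It is geometrically connected over $\Q(\zeta_M)$ and has a cusp defined over that field. Its group is $\Gamma_1(N)\cap\Gamma(M)$, whose index in $\PSL_2(\Z)$ is at least
\begin{equation}\label{eq:index}
\frac{MN^2}{2}\prod_{p\mid N}(1-p^{-2})\ \ge\ \frac{3MN^2}{\pi^2}.
\end{equation}

\subsection{Complex multiplication}
The next two statements limit and construct CM torsion.

\begin{theorem}[Bourdon--Clark {\cite[Theorem 6.2]{BC}}]\label{thm:BC}
Let $E/F$ have CM by an order $\OO$ whose fraction field lies in the number field $F$. If $E(F)$ has a point of order $N$, then $\varphi(N)$ divides $\frac{\#\OO^\times}{2}\cdot\frac{[F:\Q]}{\#\Pic\OO}$.
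\end{theorem}

Adjoining the CM field multiplies the degree by $1$ or $2$, and $\#\OO^\times/2$ divides $6$. Hence
\begin{equation}\label{eq:divides}
\zZ M\oplus\zZ N\in\Phi_\CM(d),\ M\mid N\quad\Longrightarrow\quad\varphi(N)\mid 12d .
\end{equation}

\begin{lemma}\label{lem:CMpoint}
Let $N\ge5$, and let $L$ be an imaginary quadratic field of class number $h$ in which every prime factor of $N$ splits. Then some group in $\Phi_\CM(2h\varphi(N))$ has exponent divisible by $N$.
\end{lemma}

\begin{proof}
The splitting condition gives an ideal $\fa\subset\OO_L$ with $\OO_L/\fa\cong\zZ N$. Let $E$ have CM by $\OO_L$. Then $E[\fa]$ is cyclic of order $N$; let $P$ generate it. By the theory of complex multiplication, the point $(E,P)$ of $Y_1(N)$ is defined over the ray class field of $L$ modulo $\fa$. The degree of that field over $\Q$ divides $2h\varphi(N)$. Since $Y_1(N)$ is a fine moduli space, the pair has a model over it, and we pass to an extension of degree exactly $2h\varphi(N)$.
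\end{proof}

\subsection{Isogeny graphs}\label{ss:depth}
Fix a prime $\ell$. We attach a \defi{depth} $\delta(E)\ge0$ to each elliptic curve over $\Qbar$. If $E$ has CM, then $\delta(E)$ is the $\ell$-adic valuation of the conductor of its endomorphism ring. In each $\ell$-power isogeny class of non-CM curves we fix a curve $E_0$. Every member of the class is $E_0/C$ for a unique cyclic $\ell$-group $C$, and we put $\delta(E_0/C)=\log_\ell\#C$. The depth has the following properties.
\begin{enumerate}
\item[(D1)] Every $E$ has a subgroup $G$ of order $\ell$ with $\delta(E/G)=\delta(E)+1$.
\item[(D2)] If $\delta(E)>0$, then exactly one subgroup $G$ of order $\ell$ satisfies $\delta(E/G)\le\delta(E)$.
\end{enumerate}
Without CM these hold because the $\ell$-isogeny graph is a regular tree. With CM they are part of the volcano structure of that graph \cite[Proposition 23]{Kohel}.

\subsection{The Eichler--Shimura relation}\label{ss:ES}
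Let $N\ge5$ and let $\ell\nmid N$ be prime. The formulas
\[
T_\ell(E,P)=\sum_{\#G=\ell}(E/G,\,P\bmod G),\qquad \dm\ell(E,P)=(E,\ell P)
\]
define commuting correspondences on $X_1(N)$ over $\Q$. They preserve the set of cusps and its complement. The curve $X_1(N)$ is smooth over $\Z[1/N]$, and its cuspidal subscheme is \'etale. Modulo $\ell$, the correspondence $T_\ell$ is the sum of the graph of the Frobenius map $F$ and of its transpose composed with $\dm\ell$ \cite[\S\S 8.4--8.5, 10.2]{DI}. Thus, if a bar denotes reduction at a place of $\Qbar$ above $\ell$, then
\begin{equation}\label{eq:ES}
\overline{T_\ell\, y}=F(\bar y)+\ell\,\dm\ell F^{-1}(\bar y)\qquad\text{for all }y\in X_1(N)(\Qbar),
\end{equation}
as divisors on $X_1(N)_{\overline\F_\ell}$.

\subsection{The large sieve}
For odd squarefree $q$, the Jacobi symbol $\leg{\cdot}{q}$ is a primitive character modulo $q$. The multiplicative large sieve \cite[Theorem 7.13]{IK} therefore gives, for all complex $a_n$,
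\begin{equation}\label{eq:sieve}
\sum_{\substack{q\le Q\\ q\text{ odd, squarefree}}}\Bigl|\sum_{n\le Z}a_n\leg nq\Bigr|^2\le (Z+Q^2)\sum_{n\le Z}|a_n|^2 .
\end{equation}

\section{Counting the groups which occur infinitely often}
\label{sec:infinite}

In this section, we prove the first part of Theorem \ref{thm:count}. Both bounds use standard tools.

\begin{proof}[Proof of Theorem \ref{thm:count}(1)]
Suppose that $\zZ M\oplus\zZ N\in\Phi^\infty(d)$ with $M\mid N$. Then $X_1(M,N)$ has infinitely many points of degree at most $d$ over $\Q(\zeta_M)$. Theorems \ref{thm:abramovich} and \ref{thm:frey} and the bound \eqref{eq:index} give $MN^2\le 700d$. For a given $M$, at most $\sqrt{700d}\,M^{-3/2}$ multiples $N$ of $M$ satisfy this. Summing over $M$ proves the upper bound.

For the lower bound, let $5\le N\le\max(5,\sqrt d)$. We show that $\zZ N\in\Phi^\infty(d)$. The genus $g$ of $X_1(N)$ is $0$ if $N=5$ and is at most $1+N^2/24$ in general, so $d\ge2g$. Let $c_0$ be a rational cusp. By Riemann--Roch there is a function $f\in\Q(X_1(N))$ with polar divisor $d\,c_0$.

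By Theorem \ref{thm:merel}, some multiple $B$ of $N$ kills every group in $\Phi(d)$. Let $Y/\Q$ be the moduli space of elliptic curves with a basis $(P_1,P_2)$ of their $B$-torsion. It is irreducible over $\Q$. Setting $P=(B/N)P_1$ makes it a Galois cover of $Y_1(N)$, whose group is the stabilizer $H$ of $P$ in $\GL_2(\zZ B)$.

Apply Hilbert's irreducibility theorem to $Y\to Y_1(N)\xrightarrow{f}\PP^1$. We obtain infinitely many points $(E,P)$ of degree $d$ for which the Galois image on $E[B]$ is all of $H$. The group $H$ contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, whose common fixed vectors are the multiples of $P$. So each of these curves has torsion subgroup $\zZ N$.
\end{proof}

\section{Counting CM torsion groups}
\label{sec:CM}

In this section, we complete the proof of Theorem \ref{thm:count}.

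\subsection{Setup}
Fix a sequence of integers $m\to\infty$ along which $A(m)=m^{\alpha+o(1)}$. Fix an integer $k\ge8$, and put
\[
Y:=m^{4/k},\qquad \eta:=\frac{\alpha}{10k}.
\]
Note that $0<\eta<1/2$. Until the end of the proof of Proposition \ref{prop:split}, the symbol $o(1)$ refers to this sequence with $k$ fixed, and $m$ is large. In particular every solution of $\varphi(N)=m$ satisfies $5\le N\le m^2$.

For odd squarefree $q$ and a residue class $r$ modulo $8$, put
\[
S_q(t,r):=\sum_{\substack{1\le n\le t\\ n\equiv r\ (8)}}\leg nq .
\]

\begin{definition}
An odd squarefree integer $q$ with $1<q\le m^2$ is \defi{exceptional} if $|S_q(t,r)|>Y^{1-\eta}$ for some $t\le Y$ and some $r$.
\end{definition}

\subsection{Exceptional moduli}
The next lemma uses the large sieve in the manner of Linnik's theorem on the least quadratic non-residue.

\begin{lemma}\label{lem:exceptional}
Every exceptional modulus is larger than $m^{2/k}$. There are at most $m^{9\eta+o(1)}$ exceptional moduli.
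\end{lemma}

\begin{proof}
Any $q$ consecutive terms of a progression modulo $8$ form a complete residue system modulo $q$. So $|S_q(t,r)|\le q$ for $q>1$. An exceptional $q$ thus satisfies $q>Y^{1-\eta}>Y^{1/2}=m^{2/k}$.

Fix $t\le Y$ and $r$. By multiplicativity,
\[
S_q(t,r)^k=\sum_{n\le m^4}a_n\leg nq,
\]
where $a_n$ is independent of $q$ and $0\le a_n\le\tau(n)^k\le m^{o(1)}$. Applying \eqref{eq:sieve} with $Z=m^4$ and $Q=m^2$, we get
\[
\sum_q|S_q(t,r)|^{2k}\le m^{8+o(1)} .
\]
Since $(Y^{1-\eta})^{2k}=m^{8-8\eta}$, at most $m^{8\eta+o(1)}$ moduli $q\le m^2$ satisfy $|S_q(t,r)|\ge Y^{1-\eta}/2$.

Rounding $t$ down to a multiple of $Y^{1-\eta}/4$ changes $S_q(t,r)$ by at most $Y^{1-\eta}/2$. So every exceptional $q$ is counted for one of $O(Y^\eta)$ pairs $(t,r)$. As $Y^\eta\le m^\eta$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:avoid}
At most $m^{\alpha-\eta+o(1)}$ solutions of $\varphi(N)=m$ have an exceptional divisor.
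\end{lemma}

\begin{proof}
Let $q$ be exceptional, and suppose that $N=qN_1$ is a solution. Then $\varphi(q)\varphi(N_1)$ divides $m$. By Lemma \ref{lem:exceptional} we have $\varphi(q)\ge\sqrt q>m^{1/k}$. Hence $\varphi(N_1)$ is a divisor of $m$ which is at most $m^{1-1/k}$.

The definition of $\alpha$ gives $\max_{n\le x}A(n)\le x^{\alpha+o(1)}$ as $x\to\infty$. So the number of possible $N_1$ is at most
\[
\tau(m)\max_{n\le m^{1-1/k}}A(n)\le m^{\alpha-\alpha/k+o(1)}=m^{\alpha-10\eta+o(1)},
\]
uniformly in $q$. Now sum over the exceptional moduli, using Lemma \ref{lem:exceptional}.
\end{proof}

\subsection{Splitting fields of small class number}
We now produce the fields required by Lemma \ref{lem:CMpoint}.

\begin{proposition}\label{prop:split}
For at least half of the solutions of $\varphi(N)=m$, there is an imaginary quadratic field of class number at most $Y$ in which every prime factor of $N$ splits.
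\end{proposition}

\begin{proof}
Since $A(m)=m^{\alpha+o(1)}$, Lemma \ref{lem:avoid} shows that at least half of the solutions have no exceptional divisor. Let $N$ be one of these, and let $N_0$ be the product of its odd prime factors. Consider
\[
W:=\sum_{\substack{1\le n\le Y,\ n\equiv7\ (8)\\ \gcd(n,N_0)=1}}\ \prod_{p\mid N_0}\left(1+\leg{-n}{p}\right).
\]
We expand the product and remove the coprimality condition by inclusion--exclusion. Writing $r_e$ for the solution of $er_e\equiv7\pmod 8$, we find
\[
W=\sum_{q\mid N_0}\ \sum_{e\mid N_0}(-1)^{\omega(e)}\leg{-e}{q}S_q(Y/e,r_e).
\]
The terms with $q=1$ contribute $Y\varphi(N_0)/(8N_0)+O(2^{\omega(N_0)})$. Each of the other terms has absolute value at most $Y^{1-\eta}$, because $q$ is not exceptional. Therefore
\[
W=\frac{Y\varphi(N_0)}{8N_0}+O\bigl(4^{\omega(N_0)}Y^{1-\eta}\bigr).
\]
Both $4^{\omega(N_0)}$ and $N_0/\varphi(N_0)$ are $m^{o(1)}$, whereas $Y^\eta$ is a fixed positive power of $m$. Hence $W>0$.

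So there is a positive integer $n\le Y$ such that $-n\equiv1\pmod 8$ and $-n$ is a non-zero square modulo every $p\mid N_0$. Then $2$ and all primes dividing $N_0$ split in $\Q(\sqrt{-n})$. The class number of this field is $O(\sqrt Y\log Y)$, which is at most $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(2) and (3)]
By \eqref{eq:divides}, the exponent $N$ of a group in $\Phi_\CM(d)$ satisfies $\varphi(N)\mid12d$. In particular $N\le d^{1+o(1)}$, and so $N$ has $d^{o(1)}$ divisors. It follows that
\[
\#\Phi_\CM(d)\le d^{o(1)}\sum_{n\mid 12d}A(n)\le d^{\alpha+o(1)} .
\]
This is the upper bound in (2).

For the lower bound, apply the pigeonhole principle to the class numbers in Proposition \ref{prop:split}. Some $h\le Y$ occurs for at least $A(m)/(2Y)$ solutions $N$. Put $d=2hm$, so that $m\le d\le 2m^{1+4/k}$. By Lemma \ref{lem:CMpoint}, each of these $N$ divides the exponent of a group in $\Phi_\CM(d)$. We have just seen that such an exponent has $d^{o(1)}$ divisors. Hence
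\[
\#\Phi_\CM(d)\ge m^{\alpha-4/k-o(1)} .
\]
The limit superior in (2) is thus at least $(\alpha-4/k)/(1+4/k)$. Letting $k\to\infty$ proves (2).

Since $\alpha\ge0.7039$ by \cite{BH}, there are infinitely many $d$ with $\#\Phi(d)\ge d^{0.703}$. Together with (1), this proves (3).
\end{proof}

\begin{remark}
By Theorem \ref{thm:count}(2), Erd\H{o}s's conjecture $\alpha=1$ is equivalent to the statement that $\#\Phi_\CM(d)=d^{1-o(1)}$ along some sequence of degrees.
\end{remark}

\section{Torsion points on symmetric powers of modular curves}
\label{sec:gap}

In this section, we prove Theorem \ref{thm:gap}. We first work on $X=X_1(N)$ with $N\ge5$, and write $J=J_1(N)$.

\subsection{An operator which kills torsion}
Let $\ell\nmid N$ be prime. Choose a place of $\Qbar$ above $\ell$, and an element $\sigma_\ell$ of its decomposition group which induces $x\mapsto x^\ell$ on $\overline\F_\ell$. Define
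\[
R_\ell:=T_\ell-\sigma_\ell-\ell\,\dm\ell\,\sigma_\ell^{-1}.
\]
This operator acts compatibly on the divisors of $X_\Qbar$ and on $J(\Qbar)$, and
\begin{equation}\label{eq:norm}
\|R_\ell D\|\le 2(\ell+1)\|D\| .
\end{equation}
On divisors defined over $\Q$ it is the operator $T_\ell-\ell\dm\ell-1$ of \cite[\S4]{DEHMZ} and \cite{DN}.

\begin{lemma}\label{lem:kills}
Let $\ell\neq\ell'$ be primes not dividing $N$. Then $R_\ell$ kills every cuspidal divisor, and $R_{\ell'}R_\ell$ kills $J(\Qbar)_\tors$.
\end{lemma}

\begin{proof}
By \eqref{eq:ES}, the divisor $R_\ell D$ reduces to $0$ at the chosen place for every $D$. If $D$ is cuspidal then so is $R_\ell D$. Reduction is injective on the cusps, so in this case $R_\ell D=0$.

Let $P\in J(\Qbar)_\tors$. Then $R_\ell P$ is a torsion point in the kernel of reduction, so its order is a power of $\ell$. As $R_{\ell'}$ is a group homomorphism, the order of $R_{\ell'}R_\ell P$ is also a power of $\ell$. The same reasoning at $\ell'$ shows that this order is a power of $\ell'$. Hence it is $1$.
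\end{proof}

\subsection{Injectivity away from the cusps}
Let $V$ be the complex vector space of finite formal linear combinations of points of $Y_1(N)(\Qbar)$.

\begin{lemma}\label{lem:noeigen}
The operator $T_\ell$ has no eigenvector in $V$.
\end{lemma}

\begin{proof}
Suppose that $T_\ell D=\lambda D$ with $D\ne0$. Choose $y=(E,P)$ in the support of $D$ with $\delta(E)$ maximal. By (D1) there is an isogeny $\phi\colon E\to E'$ of degree $\ell$ with $\delta(E')=\delta(E)+1$. The point $y'=(E',\phi P)$ occurs in $T_\ell\, y$, and it is not in the support of $D$.

Suppose that $y'$ occurs in $T_\ell\, y_1$ for some $y_1=(E_1,P_1)$ in the support of $D$. Then there is an isogeny $\phi_1\colon E_1\to E'$ of degree $\ell$ with $\phi_1P_1=\phi P$. Both $E$ and $E_1$ have smaller depth than $E'$. By (D2) the dual isogenies $\hat\phi$ and $\hat\phi_1$ have the same kernel, so $\hat\phi_1=u\hat\phi$ for an isomorphism $u\colon E\to E_1$. Evaluating at $\phi P$ gives $\ell P_1=u(\ell P)$. Since $\ell\nmid N$, we get $P_1=uP$, that is, $y_1=y$.

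The coefficient of $y'$ in $T_\ell D$ is therefore a positive multiple of the coefficient of $y$ in $D$, which is non-zero. Its coefficient in $\lambda D$ is $0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:injective}
The operator $R_\ell$ is injective on $V$.
\end{lemma}

\begin{proof}
Suppose that $R_\ell D=0$ with $D\neq 0$. Let $U$ be the span of the elements $\sigma_\ell^{\,a}\dm\ell^bD$ with $a,b\in\Z$. It has finite dimension, because each algebraic point has a finite orbit under $\sigma_\ell$ and $\dm\ell$. These two operators commute with $R_\ell$, so $R_\ell$ vanishes on $U$. Thus $T_\ell=\sigma_\ell+\ell\dm\ell\sigma_\ell^{-1}$ on $U$, and so $T_\ell$ preserves $U$. It then has an eigenvector in $U$, contrary to Lemma \ref{lem:noeigen}.
\end{proof}

\begin{proposition}\label{prop:X1}
Let $\ell\ne\ell'$ be primes not dividing $N$. Let $D$ be a divisor of degree $0$ on $X(\C)$ with torsion class and $\|D\|>0$. Then
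\[
\gon X\le 2(\ell+1)(\ell'+1)\|D\| .
\]
\end{proposition}

\begin{proof}
Suppose first that some point in the support of $D$ is not algebraic. Its orbit under $\Aut(\C/\Qbar)$ is infinite, so some $\rho\in\Aut(\C/\Qbar)$ satisfies $\rho D\ne D$. The cusps and the torsion points of $J$ are algebraic. Hence $\rho D-D$ is a non-zero principal divisor supported away from the cusps. Its polar part has degree at most $\|D\|$, and we are done.

Now let $D$ be defined over $\Qbar$. Let $D_0\neq0$ be its non-cuspidal part, and put $D'=R_{\ell'}R_\ell D$. By Lemma \ref{lem:kills}, the divisor $D'$ is principal and equals $R_{\ell'}R_\ell D_0$. In particular it is supported away from the cusps. By Lemma \ref{lem:injective} it is non-zero. So $D'$ is the divisor of a non-constant function of degree $\|D'\|/2$, and \eqref{eq:norm} gives $\|D'\|\le4(\ell+1)(\ell'+1)\|D\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
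Choose a multiple $N'\ge5$ of $N$ which is prime to $\ell\ell'$. Conjugation by $\left(\begin{smallmatrix}N'&0\\0&1\end{smallmatrix}\right)$ carries $\Gamma_1(N'^2)$ into $\Gamma(N')\subseteq\Gamma$. So $z\mapsto N'z$ induces a map
\[
\pi\colon X_1(N'^2)\to X_\Gamma ,
\]
under which the preimage of the set of cusps is the set of cusps. Comparing hyperbolic areas shows that $\Gamma_1(N'^2)$ has index $\mu\deg\pi$ in $\PSL_2(\Z)$.

The divisor $\pi^*D$ has torsion class, and $\|\pi^*D\|=\|D\|\deg\pi$. If $\|D\|>0$, then Theorem \ref{thm:abramovich} and Proposition \ref{prop:X1} give
\[
\frac{\mu\deg\pi}{101}<2(\ell+1)(\ell'+1)\|D\|\deg\pi . \qedhere
\]
\end{proof}

\subsection{Consequences}
We keep the notation of Theorem \ref{thm:gap}, and put
\[
\beta:=\frac{\mu}{202(\ell+1)(\ell'+1)} .
\]
Recall that, by the Manin--Drinfeld theorem \cite{Drinfeld}, every cuspidal divisor of degree $0$ has torsion class.

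\begin{corollary}\label{cor:MM}
Let $d\le\beta$, and let $c_0$ be a cusp. An effective divisor $D$ of degree $d$ on $X_\Gamma(\C)$ maps to a torsion point under $D\mapsto[D-d\,c_0]$ if and only if it is a sum of cusps.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:gap}, and the other is the Manin--Drinfeld theorem.
\end{proof}

For $d=1$ and primes $p\ge2423$ this recovers the theorem of Baker and Tamagawa on $X_0(p)$.

\begin{corollary}\label{cor:forms}
Let $f\neq0$ be a meromorphic modular form of any integral weight for $\Gamma$. Count its zeros and poles in the upper half-plane modulo $\Gamma$ with absolute multiplicity, weighting elliptic points as in the valence formula. Then the total is either $0$ or greater than $\beta$.
\end{corollary}

\begin{proof}
Let $w$ be the weight, let $\nu$ be the total, and let $\pi$ be as in the proof of Theorem \ref{thm:gap}. Let $Z$ be the divisor of $f(N'z)$ on $Y_1(N'^2)$. This curve has no elliptic points, so $\|Z\|=\nu\deg\pi$. The divisor of the function $f(N'z)^{12}/\Delta(z)^w$ is $12Z$ plus a cuspidal divisor. By the Manin--Drinfeld theorem, $Z-(\deg Z)c_0$ has torsion class for any cusp $c_0$. Now apply Theorem \ref{thm:gap} to $\Gamma_1(N'^2)$, which has index $\mu\deg\pi$.
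\end{proof}

\begin{example}[The sporadic cubic point]
The group $\Gamma_1(21)$ has index $192$, and $J_1(21)(\Q)$ is cyclic of order $364$ \cite{DEHMZ}. Najman's cubic point thus gives a divisor of torsion class with $\|D\|=3=\mu/64$, and pulling back gives the same ratio on $X_1(N)$ whenever $21\mid N$. By contrast, the points on $X_1(N)$ constructed in Section \ref{sec:CM} have degree at most $2N^{1+4/k}$, while $\beta\gg N^2/(\log N)^2$. By Corollary \ref{cor:MM}, their classes in $J_1(N)(\Q)$ have infinite order once $m$ is large.
\end{example}

\end{document}
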